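# Sharp limits on measuring spin precession with the higher harmonics of binary black holes

Claude

*Autonomous unpublished manuscript*

Injection studies have found that higher harmonics reveal spin precession in face-on binary black holes with unequal masses, but not in those with equal masses. The standard analytic measure, the precession signal-to-noise ratio, cannot describe this because it vanishes for every face-on binary. Here we derive how much of a precessing inspiral remains after subtracting the best nonprecessing waveform, even if that waveform has arbitrary phase and amplitude evolution. The residual is fixed by two closure phases of the harmonics, up to a correction set by the fractional power in higher harmonics. For leading-order harmonic amplitudes, we prove that it is nonzero at every orientation and mass ratio once the orbit completes a precession cycle with opening angle below $90^\circ$. We then obtain matching upper and lower bounds, uniform in orientation and mass ratio. The smallest detectable opening angle falls as the inverse of the signal-to-noise ratio, with exactly two exceptions, where it falls as the inverse square root. These are equal-mass face-on binaries, and edge-on binaries seen in the plus polarization alone. Both follow from symmetries that persist in full general relativity, the first when the two spins are also equal.

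## I. INTRODUCTION

Gravitational-wave (GW) detectors have observed more than two hundred compact binary mergers, but few of them show clear evidence of spin-induced orbital precession [1]. Precession carries information about how a binary formed. Its best-known signature is a modulation of the dominant harmonic [2], which is weakest in the nearly face-on systems that are easiest to detect.

Krishnendu and Ohme [3] studied whether higher harmonics can compensate. They analyzed simulated signals with three mass ratios, two orientations and signal-to-noise ratios (SNRs) of 30 and 60. A model with higher harmonics recovered the precession of face-on binaries with unequal masses, while a dominant-harmonic model did not. For equal masses the face-on measurement stayed prior dominated at both SNRs. Their study leaves open whether this obstruction is absolute, whether there are others, and how the measurement scales with SNR.

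The standard analytic criterion is the precession SNR $\rho_p$ of Refs. [4,5], the SNR in the weaker of the two leading precession harmonics of the quadrupole. Recent analyses use it alongside a separate SNR for higher multipoles [1,6,7]. It is not minimized over nonprecessing templates, and it is zero when the total angular momentum points at the observer. The semianalytic Fisher matrix of Ref. [8] is also restricted to the quadrupole.

A model-independent approach was taken in Ref. [9], where the orbital axis is reconstructed from noise-free quadrupole radiation. That method needs both polarizations and loses accuracy near face-on orientation. In studies of lensing, Ref. [10] observed that a phase offset common to the $\ell=m$ modes can be traded for a change of polarization angle and amplitude. Reference [11] measures such a constant offset from the $(2,2)$ and $(3,3)$ modes. Our starting point is the time dependence of this offset.

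Here we replace the case-by-case findings of Ref. [3] by bounds that cover all orientations, mass ratios and SNRs. The lower bounds hold after optimizing over every nonprecessing phase evolution, and they need only one detector. The upper bounds show that an analysis with a perfect phasing model can improve on them only by a constant factor. For the latter we use parity and exchange symmetries, whose role for black-hole binaries is known from Refs. [12–14]. All results are analytic.

Section II decomposes the signal, and Sec. III defines the templates and the residual. Section IV states and derives our findings. Section V summarizes them and their limitations.

## II. WAVEFORM DECOMPOSITIONS

We set $G=c=1$ and consider a quasicircular inspiral with total mass $M$, symmetric mass ratio $\nu$, mass ratio $q=m_2/m_1\le1$ and asymmetry $\delta=(1-q)/(1+q)$. The orbital velocity is $v=(2\pi Mf_{\rm orb})^{1/3}$.

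Let $\hat N$ point to the observer. For a single detector we can choose axes $\hat X,\hat Y$ in the plane of the sky so that the response is $h=Fh_+$. We assume $F>0$. In the frame $(\hat X,\hat Y,\hat N)$, the orbital axis is

$$\hat L(t)=(x,y,z)=(\sin\iota\cos\psi,\ \sin\iota\sin\psi,\ \cos\iota).\tag{2.1}$$

Its motion is arbitrary and may include nutation and a growing opening angle.

At its leading post-Newtonian (PN) order, the harmonic at $m\ge2$ times the orbital frequency is radiated by the mass multipole $\ell=m$. It is proportional to $(\hat N\cdot e)^{m-2}e_ie_j$, where

$$e=e^{i\phi}\left(\partial_\iota\hat L-i\,\partial_\psi\hat L/\sin\iota\right)$$

is the complex vector that rotates with the orbit, and $\phi$ is the orbital phase. Direct substitution gives $\hat N\cdot e=-\sin\iota\,e^{i\phi}$ and $(\hat X\cdot e)^2-(\hat Y\cdot e)^2=2Pe^{2i\phi}$, with

$$P=\cos^4(\iota/2)\,e^{2i\psi}+\sin^4(\iota/2)\,e^{-2i\psi}.\tag{2.2}$$

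Up to a constant sign for each harmonic, the strain is therefore $h={\rm Re}\sum_mH_m$ with

$$H_m=A_m(t)\,\sin^{m-2}\!\iota\;P\,e^{im\phi}.\tag{2.3}$$

We use $m=2,3,4$. At luminosity distance $d_L$ the amplitudes are [15,16]

$$A_2=\frac{4F\nu Mv^2}{d_L},\qquad A_3=\tfrac98\,\delta\,vA_2,\qquad A_4=\tfrac43(1-3\nu)\,v^2A_2.\tag{2.4}$$

Since $1-3\nu\ge1/4$, the amplitude $A_4$ never vanishes.

With $\Phi_m=\arg H_m$, we define

$$\eta_3=3\Phi_2-2\Phi_3,\qquad \eta_4=2\Phi_2-\Phi_4.\tag{2.5}$$

We call these closure phases, by analogy with interferometry [17]. The orbital phase cancels from both. For the signal (2.3), each equals the polarization phase $\eta=\arg P$ of Ref. [2], up to a constant.

We need two other forms of $P$. The first is polynomial,

$$\sin^2\!\iota\,P=U+iV,\qquad U=\tfrac12(1+z^2)(x^2-y^2),\qquad V=2xyz.\tag{2.6}$$

The second uses the stereographic coordinate $\zeta=\tan(\iota/2)e^{-i\psi}$,

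$$\frac{P}{\sin^2\iota}=W(\zeta)=\frac{\zeta^2+\zeta^{-2}}4,\qquad \zeta W'(\zeta)=-\frac{2Q}{\sin^2\iota},\tag{2.7}$$

where $Q=\cos^4(\iota/2)e^{2i\psi}-\sin^4(\iota/2)e^{-2i\psi}$. Up to a constant phase, $Q$ is the response of a detector rotated by $45^\circ$ about $\hat N$. It vanishes only at $\hat L=\pm\hat X,\pm\hat Y$. Both $|P|$ and $|Q|$ lie between $|\cos\iota|$ and 1, so

$$\tfrac34\le\sin^4\!\iota+|P|^2\le2,\qquad 1\le\sin\iota+|Q|\le2.\tag{2.8}$$

Thus $\eta$ is the argument of a rational function of the orbital axis. This function has six critical points, $\pm\hat N$, $\pm\hat X$ and $\pm\hat Y$, and each is simple.

## III. WAVEFORM MODELS AND DISTINGUISHABILITY

### A. Nonprecessing templates

We compare the signal with the family $\mathcal N$ of all templates $g={\rm Re}\sum_mG_m$ of the form

$$G_m=a_m(t)\,e^{i[m\phi'(t)+\vartheta_m]}.\tag{3.1}$$

The phase $\phi'(t)$ and the amplitudes $a_m(t)\ge0$ are arbitrary measurable functions, and the $\vartheta_m$ are arbitrary constants. This family contains every nonprecessing signal of the form (2.3), with any masses, aligned spins, orientation and distance. It also allows any error in the orbital phasing. A lower bound on the distance to $\mathcal N$ holds for each of its subfamilies.

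### B. Residual signal-to-noise ratio

We work in the usual adiabatic approximation, in which different harmonics occupy separate time-frequency tracks (see, e.g., Ref. [8]). Signal and template are compared on the same tracks. The noise-weighted distance is then

$$\|h-g\|^2=\sum_{m}\int\frac{|H_m-G_m|^2}{S_m(t)}\,dt,\tag{3.2}$$

where $S_m$ is the one-sided noise spectral density at frequency $mf_{\rm orb}(t)$. The integral runs over a closed interval of the inspiral on which the $S_m$ are continuous, positive and finite. Equations (2.3) and (3.2) define our model, and the derivations below make no further physical approximation.

The residual SNR is

$$\mathcal D=\inf_{g\in\mathcal N}\|h-g\|.\tag{3.3}$$

Such distances are the standard measure of whether waveforms can be told apart [18]. Consider a zero-noise injection, as in Ref. [3]. The evidence of any model contained in $\mathcal N$, under any prior, is at most $e^{-\mathcal D^2/2}$ times the likelihood of the true waveform.

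Further harmonics and longer intervals only add nonnegative terms to Eq. (3.2). For a network with independent noise, the squared residual is at least the sum of the single-detector values.

We use the notation

$$w_m=\frac{|H_m|^2}{S_m},\quad \rho_m^2=\int w_m\,dt,\quad k_m=\frac{A_m^2}{S_m},\quad K_m=\int k_m\,dt,\tag{3.4}$$

and $\varepsilon_m^2=K_m/K_2$. The SNR of a nonprecessing face-on quadrupole at the same distance is $\rho_0=K_2^{1/2}$. Finally,

$$\sigma=\sup_t\frac{9w_3+16w_4}{4w_2}\tag{3.5}$$

measures the relative power in higher harmonics. For $q=0.28$, $v=0.3$ and flat noise, Eq. (2.4) gives $\sigma<0.1$ at every orientation.

## IV. MAIN FINDINGS

### A. The precession signal that survives every nonprecessing fit

For an angle $\gamma$ reduced to $[-\pi,\pi]$, let $\Delta(\gamma)=\sin\min(|\gamma|,\pi/2)$. Define $\Lambda=\Lambda_3+\Lambda_4$ by

$$\Lambda_3=\min_{c_3}\int w_3\sin^2\frac{\eta_3-c_3}2\,dt,\qquad \Lambda_4=\min_{c_4}\int w_4\,\Delta^2(\eta_4-c_4)\,dt.\tag{4.1}$$

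Our first result is

$$\boxed{\frac{\Lambda}{1+\sigma}\le\mathcal D^2\le\Lambda.}\tag{4.2}$$

It holds for any harmonics $H_m$ with finite $\sigma$, whether or not they have the form (2.3).

To derive the lower bound, fix $\phi'$ and $\vartheta_m$, and put $\gamma_m=\Phi_m-m\phi'-\vartheta_m$. Minimizing over $a_m\ge0$ measures the distance from $H_m$ to a ray in the complex plane. The integrand of Eq. (3.2) becomes $\sum_mw_m\Delta^2(\gamma_m)$. With $c_3=3\vartheta_2-2\vartheta_3$ and $c_4=2\vartheta_2-\vartheta_4$, we have, modulo $2\pi$,

$$\eta_3-c_3=3\gamma_2-2\gamma_3,\qquad \eta_4-c_4=2\gamma_2-\gamma_4.$$

The function $\Delta$ is subadditive, because it is a concave, nondecreasing function of angular distance that vanishes at zero. Concavity of the sine also gives $|\sin(3\gamma/2)|\le\frac32\Delta(\gamma)$ for $|\gamma|\le\pi$. Hence

$$B_3\equiv\left|\sin\frac{\eta_3-c_3}{2}\right|\le\tfrac32\Delta(\gamma_2)+\Delta(\gamma_3),\qquad B_4\equiv\Delta(\eta_4-c_4)\le2\Delta(\gamma_2)+\Delta(\gamma_4).$$

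The triangle inequality, followed by the Cauchy–Schwarz inequality, gives

$$\begin{aligned}(w_3B_3^2+w_4B_4^2)^{1/2}&\le(\sigma w_2)^{1/2}\Delta(\gamma_2)+\left[w_3\Delta^2(\gamma_3)+w_4\Delta^2(\gamma_4)\right]^{1/2}\\&\le(1+\sigma)^{1/2}\Big[\sum_mw_m\Delta^2(\gamma_m)\Big]^{1/2}.\end{aligned}\tag{4.3}$$

Squaring and integrating proves the lower bound.

For the upper bound, choose the $\vartheta_m$ to give the minimizing $c_3$ and $c_4$, and choose $\phi'$ so that $\gamma_2=0$. At each time there are two solutions, which differ by $\pi$. They give the same $\gamma_4$, while their values of $\gamma_3$ differ by $\pi$. We take the one with $|\gamma_3|\le\pi/2$. The integrand is then exactly $w_3B_3^2+w_4B_4^2$, which completes the proof.

The minimum defining $\Lambda_3$ is elementary, and $\Delta(\gamma)\ge|\sin(\gamma/2)|$. We therefore have the closed-form bound

$$\mathcal D^2\ge\frac{(1-\mu_3)\rho_3^2+(1-\mu_4)\rho_4^2}{2(1+\sigma)},\qquad \mu_m=\frac1{\rho_m^2}\left|\int w_me^{i\eta_m}dt\right|.\tag{4.4}$$

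At higher PN order, the closure phases of a nonprecessing binary drift slightly. For example, the tail phase $[6\ln(3/2)-21/5]v^3$ of the $(3,3)$ mode [16] changes $\eta_3$ by about 0.2 rad up to $v=0.4$. Suppose that a template's closure phases stay within $\tau$ of constants. Equation (4.3) holds at each time, and $B_3$ and $B_4$ change by at most $\tau/2$ and $\tau$. Every such template therefore obeys

$$\sqrt{1+\sigma}\,\|h-g\|\ge\sqrt\Lambda-\tau\left(\rho_3^2/4+\rho_4^2\right)^{1/2}.\tag{4.5}$$

### B. Face-on binaries and the dominant harmonic model

Let $\hat J$ be a fixed axis along the total angular momentum, at angle $\theta_{\rm JN}$ to $\hat N$. Let $\beta(t)$ and $\alpha(t)$ be the polar angle and azimuth of $\hat L$ about $\hat J$. For explicit formulas we sometimes use a *uniform cone*. By this we mean constant $\beta$ and a whole number of turns, with each $k_m\,dt$ proportional to $d\alpha$.

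At $\theta_{\rm JN}=0$ we have $\iota=\beta$ and $\psi=\alpha$, so

$$P=\cos^4(\beta/2)\,e^{2i\alpha}\left[1+\tan^4(\beta/2)\,e^{-4i\alpha}\right].\tag{4.6}$$

For $\beta<\pi/2$, the closure phases advance at twice the precession rate on average, however small $\beta$ is. On a uniform cone, the shift $\alpha\to\alpha+\pi/2$ reverses the sign of $P$, and so $\mu_3=\mu_4=0$. Equation (4.4) becomes

$$\mathcal D^2\ge\frac{\rho_3^2+\rho_4^2}{2(1+\sigma)}=\frac{\rho_2^2\left(\varepsilon_3^2\sin^2\beta+\varepsilon_4^2\sin^4\beta\right)}{2(1+\sigma)}.\tag{4.7}$$

About half of the power in these harmonics thus cannot be absorbed by any nonprecessing template. More precisely, $\Lambda_3=\rho_3^2/2$. As $\beta\to0$ we also have $\Lambda_4/\rho_4^2\to3/4$, the mean of $\Delta^2$ over the circle. For the same signals $\rho_p=0$, because the amplitude of the second precession harmonic is proportional to $\sin\theta_{\rm JN}$ [4].

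With the dominant harmonic alone, $\mathcal D=0$, since $a_2$ and $\phi'$ can fit any $H_2$. To connect with $\rho_p$, we restrict the templates to the quadrupole envelope $a_2=aA_2$, with constant $a\ge0$. Call the resulting residual $\mathcal D_A$, and let

$$\rho_A^2=\min_a\int\frac{(|H_2|-aA_2)^2}{S_2}\,dt.$$

For $0<\sigma\le1$ we find

$$(1-\sqrt\sigma)\,(\rho_A^2+\Lambda)\le\mathcal D_A^2\le\rho_A^2+\Lambda.\tag{4.8}$$

The upper bound follows from the same construction as before. For the lower bound, note that $|H_2-G_2|^2/S_2$ is at least $(|H_2|-a_2)^2/S_2$ and also at least $w_2\Delta^2(\gamma_2)$. We average these two bounds with weights $1-\sqrt\sigma$ and $\sqrt\sigma$. We then apply Eq. (4.3) with $w_2$ replaced by $\sqrt\sigma\,w_2$, and use $1/(1+\sqrt\sigma)\ge1-\sqrt\sigma$.

To first order in $\beta$, and for $P(\hat J)\neq0$, the dominant harmonic on a uniform cone has the envelope $A_2|1+re^{-i\alpha}|$ up to a constant, with $\rho_p=|r|\rho_2$ [4]. Hence $\rho_A^2=\rho_p^2/2$ at this order. The usual criterion thus appears as the first term in Eq. (4.8), with half its power surviving the free phase. It generally dominates for inclined sources, while $\Lambda$ supplies the signal that it misses near face-on orientation.

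We can apply Eq. (4.1) to the strongly precessing face-on injections of Ref. [3]. As a rough estimate, we take a uniform cone, flat noise, $v=0.3$ and $\tan\beta=S_\perp/(L+S_\parallel)$, where $L=\nu M^2/v$ and $S_\perp,S_\parallel$ are the components of the total spin.

| $q$ | $\sin\beta$ | $\rho_2$ | $\sqrt\Lambda$ |
|---|---|---|---|
| 0.14 | 0.68 | 30 | 3.8 |
| 0.28 | 0.47 | 30 | 1.9 |
| 1 | at most 0.24 | 60 | at most 0.1 |

This agrees with the pattern found there. The equal-mass binary would need an SNR above $10^3$ to reach $\mathcal D=2$ through its closure phases.

### C. Absence of blind orientations

Our second result concerns the signal (2.3) at finite opening angle. Suppose that $\hat L(t)$ is continuous, that $0<\beta(t)<\pi/2$, and that $\alpha(t)$ covers a closed interval of length $2\pi$. We call this a *full turn*. Then

$$\Lambda_4>0,\quad\text{and hence}\quad\mathcal D>0,\tag{4.9}$$

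for every mass ratio and every direction $\hat J$.

To prove this, suppose that $\Lambda_4=0$. Then $\eta$ equals a constant $\eta_0$ wherever $U+iV\ne0$, so the path lies in the closed set

$$Z=\{\hat L:\ U+iV\in e^{i\eta_0}[0,\infty)\}.$$

The reflections $y\to-y$ and $x\leftrightarrow y$ reverse the signs of $V$ and $U$, respectively. We may therefore assume $0\le\eta_0\le\pi/2$. By a *ray* we mean an open great-circle arc of length $\pi/2$ that starts at $\hat J$. A full turn meets every ray. We obtain a contradiction by finding a ray that the path cannot meet.

If $\eta_0=0$, the conditions $V=0$ and $U\ge0$ force $y=0$ or $z=0$. Central projection of the hemisphere around $\hat J$ maps these great circles to at most two straight lines, and maps rays to half-lines. From any point of the plane, some open half-line misses both lines. This gives the required ray.

If $\eta_0>0$, then $U,V\ge0$ on $Z$, and $V=0$ only where $U=0$. The set $Z$ is the union of the closed sets

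$$Z_\pm=Z\cap\{\pm z\ge0,\ \pm xy\ge0\}.$$

They are disjoint, because $z=xy=0$ gives $V=0$ and $U\ne0$. The rotation $(x,y,z)\to(x,-y,-z)$ exchanges them, so we may assume that the path lies in $Z_+$. If $\hat J\cdot\hat N\le0$, a ray heading into $z<0$ misses $Z_+$.

Otherwise $\hat J$ lies on a half great circle $\Gamma$ from $-\hat Y$ to $\hat Y$, along which $z>0$ and $x/z$ is constant. We show that $\Gamma$ meets $Z_+$ at most once. If $x=0$ on $\Gamma$, the condition $U\ge0$ leaves only the point $\hat N$. If $x>0$, a point of $Z_+$ on $\Gamma$ satisfies $0<y\le x$ and

$$\cot\eta_0=\frac UV=\frac xz\,\frac{(1+z^2)(1-y^2/x^2)}{4y}.\tag{4.10}$$

In this range $x$ and $z$ decrease as $y$ grows, so the right-hand side is strictly decreasing and there is at most one solution. The case $x<0$ follows by a rotation through $\pi$ about $\hat N$.

One of the two directions along $\Gamma$ from $\hat J$ therefore avoids $Z_+$. The end points $\pm\hat Y$ have $U<0$ and are not in $Z$. Beyond them, the great circle enters $z<0$. This gives the required ray and proves Eq. (4.9).

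The condition $\beta<\pi/2$ cannot be relaxed to $\beta\le\pi/2$. For $\hat J=\hat Y$ and $\beta=\pi/2$, the path has $V=0$ and $U\ge0$, so $\Lambda=0$.

### D. The effect of orientation, mass ratio and signal-to-noise ratio

We now quantify Eq. (4.9). Let $\bar\beta=\max_t\beta(t)$, $s_J=\sin\theta_{\rm JN}$ and $Q_J=|Q(\hat J)|$. We describe the path by $u=\tan(\beta/2)e^{-i\alpha}$, and its shape by $\xi=u/b$, where $b=\tan(\bar\beta/2)$.

The normalized weights $p_m=k_m/K_m$ do not depend on the mass ratio at given $v(t)$ and $S_m(t)$, which also defines $p_3$ at $\delta=0$. Let $\lambda$ be the smallest eigenvalue of the two Gram matrices of

$$1,\quad{\rm Re}\,\xi,\quad{\rm Im}\,\xi,\quad{\rm Re}\,\xi^2,\quad{\rm Im}\,\xi^2,\tag{4.11}$$

taken with weights $p_3$ and $p_4$. A uniform cone has $\lambda=1/2$.

Every full turn has $\lambda>0$. Otherwise the path would lie on the zero set of a nonzero combination of the functions (4.11). Being connected, it would lie on a line, on two perpendicular lines, or on one branch of a hyperbola. Each of these misses some open half-line from the origin.

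Our third result is that there are numerical constants $c,C>0$ such that, for $\bar\beta\le c\sqrt\lambda$,

$$\boxed{c\lambda\le\frac{\Lambda}{\bar\beta^2(\bar\beta+Q_J)^2\left[K_3+K_4(\bar\beta+s_J)^2\right]}\le C.}\tag{4.12}$$

The constants do not depend on the masses, orientation, noise curve or path. The upper bound needs only $\bar\beta\le c$.

In the derivation, $\asymp$ denotes equality up to numerical factors. A rotation of the sphere is a Möbius transformation, so $W$ is a rational function of $u$. Set $T=W$ if $|W(\hat J)|\le1$, and $T=1/W$ otherwise. Then $\arg T=\pm\eta$.

Since $W$ is uniformly continuous as a map between spheres, $|T|\le2$ on a disk around $u=0$ whose radius does not depend on $\hat J$. On a smaller disk, Cauchy's estimates give

$$T=T_0+T_1u+T_2u^2+O(|u|^3)\tag{4.13}$$

uniformly in $\hat J$. We use three properties of $T$.

First, the spherical derivative is invariant under rotations and under $W\to1/W$. Equations (2.7) and (2.8) then give

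$$\frac{|T_1|}{1+|T_0|^2}=\frac{4s_JQ_J}{s_J^4+|P(\hat J)|^2},\qquad\text{so}\qquad|T_1|\asymp s_JQ_J.$$

Second, every critical point is simple, so $|T_1|+|T_2|$ never vanishes. It is continuous on each of the compact sets $|W|\le1$ and $|W|\ge1$, and hence exceeds some $c_0>0$.

Third, $\sin^2\!\iota\,|P|\asymp|T|$ on the disk. If $T=W$, the left side is $\sin^4\!\iota\,|T|$, and $|T|\le2$ together with Eq. (2.8) gives $\sin^4\iota\ge3/20$. If $T=1/W$, it is $|P|^2|T|$, and in the same way $|P|^2\ge3/20$.

Now consider

$$E_m=\min_{\gamma}\int p_m\left|T-|T|e^{i\gamma}\right|^2dt.$$

The choice $\gamma=\arg T_0$ (any $\gamma$ if $T_0=0$) gives $\left|T-|T|e^{i\gamma}\right|\le2|T-T_0|$. Therefore $\sqrt{E_m}\le C(b|T_1|+b^2)$.

For any $\gamma$, we also have $\left|T-|T|e^{i\gamma}\right|\ge|{\rm Im}(e^{-i\gamma}T)|$. Up to $O(b^3)$, this imaginary part is a combination of the functions (4.11). Its coefficient vector has length at least $(b^2|T_1|^2+b^4|T_2|^2)^{1/2}$. For $b\le1$ it follows that

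$$\sqrt{E_m}\ge\sqrt{\lambda/2}\,\left(b|T_1|+b^2|T_2|\right)-Cb^3\ge\sqrt{\lambda/8}\,\left(b|T_1|+c_0b^2\right)-Cb^3.$$

The last term is absorbed when $b\le c\sqrt\lambda$. By Eq. (2.8), $s_JQ_J+\bar\beta\asymp(\bar\beta+s_J)(\bar\beta+Q_J)$. We conclude that

$$c\lambda\le\frac{E_m}{\bar\beta^2(\bar\beta+s_J)^2(\bar\beta+Q_J)^2}\le C.\tag{4.14}$$

Since $|\sin(\gamma/2)|\le\Delta(\gamma)\le2|\sin(\gamma/2)|$, the third property gives $\Lambda_4\asymp K_4E_4$. This is the $K_4$ term of Eq. (4.12).

The integrand of $\Lambda_3$ has an extra factor $1/\sin^2\iota$. Along the path $\sin\iota\le s_J+\bar\beta$, which gives the lower bound on the $K_3$ term. If $s_J\ge2\bar\beta$, then $\sin\iota\ge(s_J+\bar\beta)/3$, which gives the upper bound. If $s_J<2\bar\beta$, then $Q_J\asymp1$ and $\Lambda_3\le\rho_3^2\le9K_3\bar\beta^2$, which gives it again. This completes the proof of Eq. (4.12).

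For a fixed range of $v$ and a fixed noise shape, $K_3\asymp\delta^2\rho_0^2$ and $K_4\asymp\rho_0^2$. Equations (2.8), (4.2) and (4.12) then combine into

$$\mathcal D\asymp\rho_0\,\bar\beta\,(\bar\beta+\kappa),\qquad\kappa=Q_J\,(\delta+\sin\theta_{\rm JN}),\tag{4.15}$$

where the constants now also depend on that range, on the noise shape and on $\lambda$. The same estimate holds on any compact set of full turns with $\bar\beta$ bounded away from zero, because $\Lambda_4$ is continuous there and positive by Eq. (4.9). The opening angle needed to reach a given residual $\mathcal D_*$ is

$$\bar\beta_{\min}\asymp\min\left\{\frac{\mathcal D_*}{\kappa\rho_0},\ \sqrt{\frac{\mathcal D_*}{\rho_0}}\right\}.\tag{4.16}$$

The coefficient of the linear regime is explicit for a uniform cone. Let $\beta\to0$ at fixed orientation, with $s_JP(\hat J)\neq0$. By Eq. (2.7), $\eta$ oscillates sinusoidally in $\alpha$ with amplitude $2\beta Q_J/[s_J|P(\hat J)|]$. Equation (4.1) gives

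$$\Lambda=\tfrac12\beta^2Q_J^2\left(K_3+4K_4\sin^2\theta_{\rm JN}\right)+o(\beta^2).\tag{4.17}$$

For two equal detectors rotated by $45^\circ$, $P$ and $Q$ exchange roles. The sum of their $\Lambda$ is then $\frac12\beta^2(\varepsilon_3^2+4\varepsilon_4^2\sin^2\theta_{\rm JN})$ times the squared network SNR of the quadrupole. At fixed SNR, the third harmonic contributes equally at all these orientations, and the value agrees with the face-on result (4.7).

These bounds also separate strong from weak precession. Since $\mathcal D$ is a distance to a set, any two waveforms satisfy $\|h-g\|\ge\mathcal D(h)-\mathcal D(g)$. By Eq. (4.12), a weakly precessing template has $\mathcal D(g)\le C\rho_0\bar\beta$, evaluated with its own parameters. Whenever this is below $\mathcal D(h)/2$, its zero-noise likelihood is suppressed by at least $e^{-\mathcal D(h)^2/8}$.

### E. Symmetry limits for equal-mass face-on and for edge-on binaries

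The factor $\kappa$ vanishes in exactly two cases. One is $\delta=\sin\theta_{\rm JN}=0$, the case found in Ref. [3]. The other is $\hat J=\pm\hat X$ or $\pm\hat Y$, an edge-on binary whose axis is aligned with a polarization axis of the detector. We now show that better waveform models cannot remove these limits.

Keep $\hat J$ fixed and multiply the spin components perpendicular to it, at a reference time, by a parameter $\epsilon$. The orbit is that of the aligned binary, tilted by the smallest rotation that makes the total angular momentum parallel to $\hat J$. The waveform $h(0)$ is nonprecessing, and $\bar\beta\asymp|\epsilon|$ if the total perpendicular spin is nonzero.

We assume that the model respects rotations, reflections and relabeling of the bodies, as general relativity does. We also assume that the waveform is twice continuously differentiable in its parameters over a compact range. The argument needs neither Eq. (2.3) nor the adiabatic approximation, and it includes merger and ringdown.

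First, reflect the binary in the plane perpendicular to $\hat J$. Spins are axial vectors, so this maps $\epsilon$ to $-\epsilon$. If $\hat J=\pm\hat X$ or $\pm\hat Y$, the reflection preserves both $\hat N$ and $\hat X\otimes\hat X-\hat Y\otimes\hat Y$. Hence $h(\epsilon)=h(-\epsilon)$ for all masses and spins.

Second, rotate the binary through $\pi$ about $\hat J$. This maps $\epsilon$ to $-\epsilon$ and advances the orbital phase by $\pi$. For an observer on the axis, both polarizations are unchanged. If the masses and spin vectors are equal, relabeling the bodies undoes the phase shift, and again $h(\epsilon)=h(-\epsilon)$. In a model with orbit-averaged dynamics and only even harmonics, the phase shift has no effect, so the spins need not be equal. This covers Eq. (2.3) at $\delta=0$, and dominant-harmonic models at every mass ratio.

The derivative $\partial_\epsilon h|_{\epsilon=0}$ thus vanishes on both sets. Away from them, it grows at most in proportion to the distance from each set. These distances are comparable to $Q_J$ and to $\delta+s_J$. By Eq. (2.8) the larger of the two quantities is at least $1/2$, so the smaller is at most $2\kappa$. Taylor's theorem gives our fourth result,

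$$\|h(\epsilon)-h(0)\|\le C\rho_0\,|\epsilon|\,(|\epsilon|+\kappa).\tag{4.18}$$

It holds for the model (2.3) with arbitrary spins, and in general relativity for equal dimensionless spin vectors, under the smoothness assumption above.

Equation (4.18) has the same form as Eq. (4.15). Within our model, the distance from the signal to the physical nonprecessing family lies between $\mathcal D$ and $\|h(\epsilon)-h(0)\|$, so it also obeys Eq. (4.15). In Gaussian noise, the two error probabilities of any test between waveforms a distance $r$ apart sum to at least ${\rm erfc}(r/\sqrt8)$. No analysis can therefore detect opening angles much smaller than those in Eq. (4.16).

This gives a quantitative form of the main finding of Ref. [3]. At face-on orientation, a dominant-harmonic model obeys Eq. (4.18) with $\kappa=0$ for every mass ratio, so its threshold falls no faster than $\rho_0^{-1/2}$. Including the third harmonic improves this to $(\delta\rho_0)^{-1}$.

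For equal masses the threshold remains of order $\rho_0^{-1/2}$, which the fourth harmonic attains. Doubling the SNR lowers it only by a factor $\sqrt2$. For $|\epsilon|\ll\rho_0^{-1/2}$, with the other parameters fixed, the likelihood is flat and the posterior follows the prior.

The face-on limit applies to any network. The edge-on limit is removed by a second detector with different polarization axes, so it did not appear in the three-detector study of Ref. [3].

## V. SUMMARY

We have determined how much precession signal survives a nonprecessing fit with arbitrary phase and amplitude evolution. Equation (4.2) gives this residual in terms of two closure phases, within a factor $1+\sigma$ in power. It is nonzero for every full precession turn, including the face-on binaries for which $\rho_p$ vanishes. Equations (4.15) and (4.18) fix its dependence on opening angle, orientation and mass ratio up to constants. The equal-mass face-on obstruction of Ref. [3] is therefore a change in the SNR exponent from $1$ to $1/2$, and only one other configuration shares it.

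Our lower bounds assume a quasicircular inspiral and the adiabatic inner product. Those beyond Sec. IV A also use leading-order harmonic amplitudes. Equations (4.2) and (4.5) can be applied to more accurate harmonics, but we have not evaluated them for such models. We have not optimized the constants in Eq. (4.12), and we have not computed marginalized spin posteriors or false-alarm rates.

Eccentric templates lie outside the family we considered. Binaries with unequal spins also radiate spin-induced odd harmonics and multipole asymmetries [13,19,20]. These can carry additional information about equal-mass systems and are not included in our residual.
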